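\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathfrak D}
\newcommand{\Newt}{\operatorname{Newt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\relint}{\operatorname{relint}}
\numberwithin{equation}{section}

\title{Minkowski sums and the structure constants of canonical bases of cluster varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study large products of theta functions on a cluster variety with a green-to-red sequence. We prove that their supports fill the relative interior of the tropical Minkowski sum, subject only to a congruence. We show that the exponential growth rate of the structure constants is the Legendre transform of the product with respect to the length pairing between positive and tropical points.
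\end{abstract}

\tableofcontents

\section{Introduction}

Fock and Goncharov \cite{FG} conjectured that the coordinate ring of a cluster variety has a canonical basis indexed by tropical points of the dual variety, and that products of basis elements have convex supports. In type $A_n$, Shen \cite{S} identified such a support with a tropical Minkowski sum. Canonical bases are now available far beyond finite type: they are the theta functions of Gross, Hacking, Keel and Kontsevich \cite{GHKK}. We determine which theta functions occur in a large product, and how often.

Fix a skew-symmetrizable exchange matrix with a green-to-red sequence. No restriction is placed on its mutation type. Let $\theta_p$, $p\in M$, be the theta functions with principal coefficients. They include the theta functions of the cluster $\mathcal X$-variety. A seed identifies the set $M$ of integral tropical points with a lattice, the $\theta_p$ with Laurent polynomials in $\Z[M]$, and the set of \emph{positive points} with $\operatorname{Hom}(M,\R_{>0})$. Given $l_1,\dots,l_m\in M$ and $d\in\Z^m_{\ge0}$, write
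\begin{equation}\label{prod}
\prod_{i=1}^m\theta_{l_i}^{d_i}=\sum_{q\in M}c(d;q)\,\theta_q .
\end{equation}
The coefficients are non-negative integers. The set of $q$ with $c(d;q)\neq0$ is the \emph{support} of the product.

Two pairings enter the answer. For $v\in M_\R^*$ and a positive point $x$, set
\[
a(v,q)=\max_{\Newt\theta_q}v,\qquad
\ell(x,q)=\lim_{N\to\infty}\frac1N\log\theta_{Nq}(x),
\]
where $\Newt$ denotes the Newton polytope. Both extend to $q\in M_\R$. The first generalizes the intersection number of laminations. The second generalizes the hyperbolic length of a lamination; a pairing of this kind is part of the duality conjectures of \cite[Section 4]{FG}. For $\delta\in\R^m_{\ge0}$, the Minkowski sum of the points $\delta_il_i$ is
\[
P(\delta)=\Big\{q\in M_\R ~\Big|~ a(v,q)\le\sum_i\delta_i\,a(v,l_i)\text{ for all }v\Big\}.
\]
The support of \eqref{prod} lies in $P(d)$. Let $\Lambda\subset M$ be the group generated by differences of two points in the support of one product \eqref{prod}, as $d$ varies.

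\begin{theorem}\label{main}
Let $\delta\in\R^m_{>0}$ and $q\in\relint P(\delta)$. The lattice $\Lambda$ spans the linear space parallel to $P(\delta)$. Suppose that $d_N/N\to\delta$, $q_N/N\to q$ and $q_N\in\sum_i d_{N,i}l_i+\Lambda$. Then $c(d_N;q_N)\ne0$ for all large $N$, and
\begin{equation}\label{rate}
\lim_{N\to\infty}\frac1N\log c(d_N;q_N)
=\inf_x\Big(\sum_i\delta_i\log\theta_{l_i}(x)-\ell(x,q)\Big),
\end{equation}
where $x$ runs over the positive points. The right hand side is a concave function of $(\delta,q)$, in the linear structure of every seed.
\end{theorem}

The last assertion is an asymptotic log-concavity of structure constants, in the spirit of Okounkov \cite{O}. For theta functions, log-concavity questions were raised in \cite{CHS}.

Theorem \ref{main} follows from a result on powers. A function $f$ is \emph{positive} if it is a nonzero finite sum $\sum_pc(f;p)\theta_p$ with $c(f;p)\ge0$. It is \emph{integral} if these coefficients are integers. Its support is denoted by $\supp f$. Put $h_f(v)=\max_{\Newt f}v$, and
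\[
P(f)=\{q\in M_\R\mid a(v,q)\le h_f(v)\text{ for all }v\},\qquad
J_f(q)=\inf_x\big(\log f(x)-\ell(x,q)\big).
\]
Thus $P(f)$ is the tropical convex hull of $\supp f$. Let $\Lambda_f$ be the group generated by differences of two points of $\supp f^N$, $N\ge1$.

\begin{theorem}\label{powers}
Let $f$ be positive and integral, and let $p_0\in\supp f$. The sets $\frac1N\supp f^N$ lie in $P(f)$ and converge to it in the Hausdorff metric. If $q_N\in Np_0+\Lambda_f$ and $q_N/N\to q\in\relint P(f)$, then $q_N\in\supp f^N$ for all large $N$, and
\[
\lim_{N\to\infty}\frac1N\log c(f^N;q_N)=J_f(q).
\]
\end{theorem}

Shen conjectured that the support of $fg$ is the Minkowski sum of the supports of $f$ and $g$, provided these are Minkowski polytopes. Since $h_{fg}=h_f+h_g$, Theorem \ref{powers} proves the corresponding statement for the limits of rescaled supports, for all positive integral $f$ and $g$. There is also an asymptotic counterpart of the comparison theorem for products in \cite{S}.

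\begin{corollary}\label{order}
Let $f$ be as in Theorem \ref{powers}, and let $g$ be positive. Suppose that $P(g)\subset\relint P(f)$ and $\sup_xg(x)/f(x)<1$. Then for all large $N$ we have $c(g^N;q)\le c(f^N;q)$ for every $q\in Np_0+\Lambda_f$.
\end{corollary}

\noindent{\bf Example.} For the Kronecker quiver with trivial coefficients, the theta functions on the imaginary ray are $z_k=\mu^k+\mu^{-k}$, $k\geq 1$, where $\mu$ takes all values $>1$ at positive points \cite{SZ}. The support of $z_kz_{k'}$ has two points. So, as observed in \cite{S}, convexity can fail for an individual product. The powers of $z_k$ show that a congruence is needed as well. For $f=z_1$, the set $P(f)$ is the segment $0\le s\le1$ of the ray. There $J_f(s)=\inf_{\mu>1}(\log(\mu+\mu^{-1})-s\log\mu)$ is the growth rate of the binomial coefficients.

\medskip

The closest earlier work concerns broken line convexity. Cheung, Magee and N\'ajera Ch\'avez \cite{CMN} related it to the multiplication of theta functions. Fr\'ias-Medina and Magee \cite{FM} developed its convex hulls, half-spaces and Minkowski sums, using the reciprocity and valuative independence theorems of Cheung, Magee, Mandel and Muller \cite{CMMM}. Their results are closely related to the shape of our limit set. They do not concern the size of the structure constants. For reductive groups, analogues of \eqref{rate} are known \cite{D,TZ,FW}. For a torus, \eqref{rate} is Cram\'er's theorem.

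Section \ref{s2} studies local scattering diagrams. It provides two ways of simplifying a product without losing track of its coefficients: passing to a face of the Newton polytope, and inverting a suitable theta function.

Section \ref{s3} treats the situation to which these lead, where the origin is in the relative interior of the Newton polytope. Symplectic linear algebra shows that the supports of the powers fill a lattice. An analytic continuation then identifies the points at which a formal expansion converges with positive points.

Section \ref{s4} completes the proofs. The relative boundary of the Minkowski sum is not covered by our theorems; see Conjecture \ref{conj}.

\subsection{Scattering diagrams and theta functions}\label{s11}

Let $M$ be a lattice with a nondegenerate rational skew form $\omega$. Fix linearly independent $b_1,\dots,b_n\in M$. Let $M^+$ be the set of their nonzero non-negative integral combinations. The \emph{order} of $b\in M^+$ is the sum of its coefficients. Put
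\[
b^\perp=\{y\mid\omega(y,b)=0\},\qquad C^+=\{y\mid\omega(y,b_i)>0\text{ for all }i\}.
\]
A \emph{wall} with \emph{exponent} $b\in M^+$ is a rational polyhedral cone spanning $b^\perp$, together with a weight $\kappa>0$ such that $\kappa\,\omega(M,b)\subset\Z$. Crossing it from the side $\omega(\cdot,b)>0$ acts by $z^e\mapsto z^e(1+z^b)^{\kappa\omega(e,b)}$. A \emph{diagram} is a collection of walls, finitely many of each order, which is consistent: the crossings along a generic loop compose to the identity. The cluster scattering diagram with principal coefficients has this form \cite[Theorem 1.13]{GHKK}. The functions on the $\mathcal X$-variety correspond to the sublattice $\bigoplus\Z b_i$.

A point $Q$ is \emph{generic} if it lies on no rational hyperplane. A \emph{broken line} for $p\neq0$ comes from infinity and ends at a generic point $Q$. It carries an exponent $e$, initially $p$, and moves with velocity $-e$. On crossing a wall, $e$ is replaced by
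\begin{equation}\label{bend}
e+kb,\qquad k\in\Z,\quad 0\le k\le\kappa|\omega(e,b)|,
\end{equation}
and the line acquires the factor $\binom{\kappa|\omega(e,b)|}{k}$. Only finitely many $k$ are nonzero. The sum of the final monomials is the series $\theta_p|_Q$, whose leading term is $z^p$. We set $\theta_0=1$. The series for different $Q$ are related by wall crossing \cite[Theorem 3.5]{GHKK}. We identify a function $F$ with its expansion for $Q\in C^+$, and write $F|_Q$ for its other expansions.

All our series have exponents in finitely many translates of $M^+$. By triangularity, such a series is uniquely a formal sum $\sum c(F;p)\theta_p$. We write $F\le F'$ if $c(F;p)\le c(F';p)$ for all $p$. The coefficient of $z^e$ in a series is denoted by $[z^e]$.

The hyperplanes spanned by the walls of order $\le k$ divide $M_\R$ into finitely many open convex cones, the \emph{$k$-regions}. Up to order $k$, an expansion depends only on the $k$-region of $Q$. Fix $u\in C^+$. For arbitrary $y,y'\in M_\R$, we can therefore define $F|_y$ and $F|_{y,y'}$, order by order, as the expansions near $y+\varepsilon u$ and $y+\varepsilon y'+\varepsilon^2u$ with $\varepsilon\to0^+$. The following facts are standard.

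\begin{lemma}\label{basic}
For any diagram the following hold.
\begin{enumerate}
\item[(a)] $c(F;q)=[z^q]F|_Q$ whenever $k$ is large and $q$ is in the closure of the $k$-region of $Q$. In particular $c(F;q)=[z^q]F|_q$.
\item[(b)] If $F,F'\ge0$, then $FF'\ge0$, and
\[
c(FF';q+q')\ge c(F;q)\,c(F';q'),\qquad c(F\theta_q;q+e)\ge[z^e]F|_{q+e}.
\]
\item[(c)] $\theta_u=z^u$ for $u\in\overline{C^+}\cap M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ray $Q+\R_{\ge0}q$ stays in the $k$-region of $Q$. Hence a broken line with final exponent $q$ has never bent. This gives (a), and (b) follows from (a) and the positivity of all expansions.

Let $\gamma$ be a broken line for $u$, with current exponent $u+b$. The number $\omega(\gamma,u+b)$ is constant along $\gamma$, while $\omega(\gamma,u)$ has derivative $\omega(u,b)\ge0$. Thus $\omega(\gamma,b)\le0$ throughout. At an endpoint in $C^+$ this forces $b=0$.
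\end{proof}

\begin{lemma}\label{deform}
Let $\gamma$ be a broken line. List finitely many walls crossed by $\gamma$, including all those where it bends, and let $e_0,\dots,e_s$ be the successive exponents. Let $e'_0,\dots,e'_s\in M$ satisfy \eqref{bend} for the same walls. If $e'_j/N$ is close enough to $e_j$ for some $N>0$ and all $j$, then the $e'_j$ are the exponents of a broken line with the same endpoint.

In particular, suppose that $z^e$ occurs in $\theta_p$. Then $z^{Ne}$ occurs in $\theta_{Np}$. If $p_N/N\to p$, then $\theta_{p_N}$ has an exponent $e_N$ with $e_N/N\to e$.
\end{lemma}

\begin{proof}
The line $\gamma$ crosses the listed walls transversally at interior points. Tracing back from the endpoint with nearby directions meets the same walls in the same order. For the last assertion, start from $e'_0=p_N$ and replace each bend $k$ by the smaller of $\lfloor Nk\rfloor$ and the upper bound in \eqref{bend}.
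\end{proof}

\subsection{Minkowski sums and the length pairing}\label{s12}

We use two properties of the cluster scattering diagram $\D$.
\begin{enumerate}
\item[(A1)] Every $\theta_p$ is a Laurent polynomial.
\item[(A2)] For rational $v$, the function $a(v,\cdot)$ is a maximum of finitely many rational linear forms.
\end{enumerate}
A green-to-red sequence places the positive and negative orthants in the cluster complex, so (A1) holds by \cite[Proposition 0.14]{GHKK}. It also holds for the opposite exchange matrix. Theta reciprocity \cite[Theorem 1.1]{CMMM} states that the valuation of $\theta_p$ at $v$ equals the valuation at $p$ of the dual theta function indexed by $v$, when both are finite. The dual theta function is a Laurent polynomial, and (A2) follows. Reciprocity also shows that the functions $a(v,\cdot)$ are the tropicalized canonical functions on the dual variety, as in the definition of Minkowski sums in \cite{S}.

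By Lemma \ref{basic}, $\theta_{p+q}\le\theta_p\theta_q$. Hence $a(v,\cdot)$ and $p\mapsto\log\theta_p(x)$ are subadditive. The first is homogeneous by Lemma \ref{deform}, and the second is bounded below by $\log x^p$. It follows that $\ell(x,\cdot)$ is well defined, that
\begin{equation}\label{fekete}
\theta_p(x)\ge e^{\ell(x,p)},
\end{equation}
and that $a(v,\cdot)$ and $\ell(x,\cdot)$ extend to finite convex homogeneous functions on $M_\R$.

Let $f$ be positive. A point $p\in M$ lies in $NP(f)$ if and only if $\Newt\theta_p\subset N\Newt f$. This is a condition on finitely many rational $v$, so $P(f)$ is a rational polytope by (A2). By positivity $\supp f^N\subset NP(f)$. Since $c(f^N;p)\theta_p(x)\le f(x)^N$, \eqref{fekete} gives
\begin{equation}\label{upper}
c(f^N;p)\le e^{NJ_f(p/N)}.
\end{equation}
If $p\in NP(f)$, then $\theta_p/f^N$ is bounded on positive points, by the inequality of arithmetic and geometric means. So the concave function $J_f$ is finite at the rational points of $P(f)$, and is finite and continuous on $\relint P(f)$.

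The next lemma reduces the lower bound to a statement about a dense set of points.

\begin{lemma}\label{glue}
Let $f$ be a positive integral Laurent polynomial for some diagram, and put $\Gamma=\{(N,p)\mid p\in\supp f^N\}$. Let $P$ be a compact convex set containing all $\frac1N\supp f^N$, and let $J$ be continuous on $\relint P$. Suppose that for a dense set of $q\in\relint P$ and every $\lambda<J(q)$, there are points $p/N$ arbitrarily close to $q$ with $c(f^N;p)\ge e^{N\lambda}$.

If $(N,q_N)$ lies in the group generated by $\Gamma$, $N\to\infty$ and $q_N/N\to q\in\relint P$, then eventually $(N,q_N)\in\Gamma$, and $\liminf\frac1N\log c(f^N;q_N)\ge J(q)$.
\end{lemma}

\begin{proof}
The set $\Gamma$ is a semigroup, and its closed cone is the cone over $P$. By \cite[Theorem 1.6]{KK}, a semigroup in a lattice contains all but finitely many points of its group in any closed strictly convex cone meeting the relative boundary of its own cone only at $0$. This proves the first assertion.

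Fix $\lambda<J(q)$ and a small $\varepsilon>0$. Choose $(k,p)$ with $c(f^k;p)\ge e^{k\lambda}$ and with $p/k$ so close to $q$ that $(q-(1-\varepsilon)p/k)/\varepsilon\in\relint P$. Let $j=\lfloor(1-\varepsilon)N/k\rfloor$. By the first assertion, $(N-jk,q_N-jp)\in\Gamma$ for large $N$. Lemma \ref{basic}(b) gives $c(f^N;q_N)\ge e^{jk\lambda}$. Now let $\varepsilon\to0$ and $\lambda\to J(q)$.
\end{proof}

\section{Local scattering diagrams}\label{s2}

Let $\D$ be a diagram and $y\in M_\R$. The tangent cones at $y$ of the walls containing $y$ form a diagram $\D_y$. Denote its theta functions by $\theta^y_e$. Its wall exponents satisfy $\omega(y,b)=0$, so $\omega(y,\cdot)$ is constant on the exponents of $\theta^y_e$. If $y\in M$, then $\theta^y_{e+y}=z^y\theta^y_e$, as one sees by replacing a broken line $\gamma(t)$ with $\gamma(t)-ty$.

The expansions of a function near $y$ are related by the wall crossings of $\D_y$. Applying Lemma \ref{basic}(a) to $\D_y$, we get
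\begin{equation}\label{local}
F|_y=\sum_ec^y(F;e)\,\theta^y_e,\qquad c^y(F;e)=[z^e]F|_{y,e}.
\end{equation}
These coefficients are non-negative if $F\ge0$.

\subsection{Top parts}

In this subsection $\D$ is any diagram satisfying (A1). The \emph{top part} $\overline F$ of a Laurent polynomial $F$ with respect to $y$ is the sum of the terms on whose exponents $\omega(y,\cdot)$ is maximal.

\begin{lemma}\label{top}
Let $F$ be positive, and let $\alpha=\max_{\Newt F}\omega(y,\cdot)$.
\begin{enumerate}
\item[(a)] For generic $Q\in y+C^+$, all exponents $e$ of $F|_Q$ satisfy $\omega(y,e)\le\alpha$, and the terms with equality form $\overline F$. The same holds for $F|_y$. Hence $\overline F$ is a positive combination of the $\theta^y_e$.
\item[(b)] Some monomial of $\overline F$ occurs in $F|_Q$ for all generic $Q$ near $y$.
\end{enumerate}
Both statements hold without {\rm(A1)} if $F$ itself is a Laurent polynomial.
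\end{lemma}

\begin{proof}
Go from $C^+$ to $Q$ along a ray $Q+su$, with $u\in C^+$ generic. Every wall crossed has $\omega(Q,b)<0$. In (a) this implies $\omega(y,b)<0$, so each crossing only adds terms with smaller $\omega(y,\cdot)$. The last claim of (a) follows from \eqref{local}.

For (b), choose an exponent $e$ of $\overline F$ which is not of the form $e'+b$ with $e'$ an exponent of $\overline F$ and $b\in M^+$. Only finitely many walls can affect the coefficient of $z^e$. If $Q$ is near $y$, those which are crossed have $\omega(y,b)\le0$. By the choice of $e$, they do not change this coefficient.
\end{proof}

A top part $\overline{\theta_p}$ may contain several local theta functions, as it does for $z_k$ in the Example. The next proposition shows that no information is lost. Its proof adapts the idea of taut broken lines from \cite{CMMM}.

\begin{proposition}\label{disjoint}
A function $\theta^y_e$ occurs in $\overline{\theta_p}$ for at most one $p$.
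\end{proposition}

\begin{proof}
Suppose that it occurs for $p$ and $p'$. If $e=0$, then $p=p'=0$ by Lemma \ref{basic}(a). Let $e\neq0$. Choose $k$ at least the orders of $e-p$ and $e-p'$. Below we consider only walls of order $\le k$.

Take a generic point $Q=y+\varepsilon u$ with $u\in C^+$, and put $Q^*=Q+\eta e$, where $0<\varepsilon\ll\eta\ll1$. By \eqref{local}, there is a broken line $\gamma$ for $p$ ending at $Q^*$ with exponent $e$. Prolong its last segment to $Q$. We claim that before reaching $Q^*$ it obeys the following rule:
\begin{quote}
On crossing a wall with exponent $b$ while carrying the exponent $e'$, the line does not bend if $\omega(e',b)>0$, and bends maximally if $\omega(e',b)<0$.
\end{quote}
Bending does not change $\omega(e',b)$. So the rule determines the line backwards from $Q^*$ and $e$, and gives $p=p'$.

Suppose the rule fails, and consider the last crossing where it does. Let $Q'$ be the crossing point, $b$ the exponent of the wall, and $e'$ the exponent carried afterwards. Let $\tau\ge\eta$ be the time from $Q'$ to $Q$. Each later bend applies to the exponent a symplectic transvection fixing the hyperplane of its wall. Let $S$ be the composition of these transvections. Then $e=Se'$, and unfolding the line gives $S^{-1}Q=Q'-\tau e'$. Therefore
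\[
\omega(Q,Sb)=\omega(S^{-1}Q,b)=-\tau\,\omega(e',b).
\]
Only finitely many triples $(S,e',b)$ are possible, independently of $\varepsilon$ and $\eta$. Since $\varepsilon\ll\eta$, the number $\omega(y,Sb)$ is nonzero and has the sign $\sigma$ of $-\omega(e',b)$.

Multiply all exponents of $\gamma$ by a large integer $N$. At the chosen crossing add $\sigma b$ to the bend; this respects \eqref{bend} because the rule fails there. Follow the rule at the later crossings before $Q^*$. By Lemma \ref{deform}, the exponent $Ne+\sigma Sb$ occurs in $\theta_{Np}|_Q$. The value of $\omega(y,\cdot)$ on it exceeds $N\omega(y,e)$, which is the maximum over $\Newt\theta_{Np}$. This contradicts Lemma \ref{top}(a).
\end{proof}

\subsection{Localization at a minimal point}

Assume now (A1) and (A2). Call $r\in M$ \emph{minimal} if $P(\theta_r)=\{r\}$. This says that $\{r\}$ is convex in the sense of \cite{S}; compare the dominance order of \cite{Q}. We do not need to know whether $\theta_r$ is a cluster monomial.

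\begin{proposition}\label{localize}
Let $r$ be minimal.
\begin{enumerate}
\item[(a)] $\theta_r^K=\theta_{Kr}$ and $\theta_r|_r=z^r$.
\item[(b)] If $F$ is a finite combination of theta functions, then only finitely many $c^r(F;e)$ are nonzero, and $\theta_r^KF=\sum_ec^r(F;e)\theta_{Kr+e}$ for large $K$.
\item[(c)] For each $e$ and large $K$, $\theta_{Kr+e}|_r=z^{Kr}\theta^r_e$. The diagram $\D_r$ satisfies {\rm(A1)}.
\end{enumerate}
\end{proposition}

\begin{proof}
The support of $\theta_r^K$ lies in $KP(\theta_r)$, so $\theta_r^K=\theta_{Kr}$. We may assume that $F$ is positive. Fix $e$. The coefficient of $z^{Kr+e}$ in an expansion of $\theta_r^KF$ involves only orders bounded independently of $K$. For large $K$, the expansions at $Kr+e$ and at $(r,e)$ agree up to that order. Hence
\begin{equation}\label{stab}
c(\theta_r^KF;Kr+e)=[z^{Kr+e}](\theta_r^KF)|_{r,e}\ge c^r(F;e).
\end{equation}
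Taking $F=\theta_r$ gives $c^r(\theta_r;e)=0$ for $e\ne r$. Thus $\theta_r|_r=z^r$. The crossings of $\D_r$ fix $z^r$, so \eqref{stab} is an equality.

By (A2), $P(\theta_r)=\{r\}$ is cut out by finitely many linear inequalities, which come from the conditions $a(v,\cdot)\le a(v,r)$ for finitely many $v$. A point $s\in\supp(\theta_r^KF)$ satisfies $a(v,s)\le Ka(v,r)+h_F(v)$. So it satisfies the inequalities defining $\{Kr\}$ up to an error independent of $K$. By Hoffman's bound \cite{H}, the distance from a point to the solution set of a solvable linear system is at most a constant, depending only on the matrix, times the error. Therefore $s-Kr$ ranges over a finite set independent of $K$. Together with \eqref{stab}, this proves (b).

Apply (b) to $F=\theta_e$, and expand both sides at $r$:
\[
\sum_{e'}c^r(\theta_e;e')\,\theta^r_{Kr+e'}=\sum_{e'}c^r(\theta_e;e')\,\theta_{Kr+e'}|_r .
\]
Each $\theta_{Kr+e'}|_r$ is $\theta^r_{Kr+e'}$ plus a non-negative combination of local theta functions. These extra terms must vanish whenever $c^r(\theta_e;e')>0$, in particular for $e'=e$. Finally, $\omega(r,\cdot)$ is constant on the exponents of $z^{Kr}\theta^r_e$. By Lemma \ref{top}(a), this series is the top part of the Laurent polynomial $\theta_{Kr+e}$.
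\end{proof}

\begin{lemma}\label{points}
Let $r$ be minimal. For every $t\in\operatorname{Hom}(M,\R_{>0})$ there is a positive point $x$ with $F|_r(t)=F(x)$ for all positive $F$. For every $w\in M_\R^*$ there is $v\in M_\R^*$ with $\max_{\Newt F|_r}w=h_F(v)$ for all positive $F$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(c), the formula $x^u=\theta_u|_r(t)$ is multiplicative in $u\in C^+\cap M$, so it defines a positive point. For $u$ deep in $C^+$, the product $z^uF$ is a positive combination of monomials $z^{u'}=\theta_{u'}$ with $u'\in C^+$. The required identity holds for these monomials and for $z^u$, hence for $F$. The second statement follows by the same argument in the tropical semifield.
\end{proof}

\section{Newton polytopes surrounding the origin}\label{s3}

In this section $\mathfrak E$ is a diagram satisfying (A1), and we work with a local diagram $\mathfrak E_y$. Its theta functions are denoted by $\vartheta_e$; some of them may be infinite series. Positivity, supports and coefficients refer to the $\vartheta_e$.

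Let $g$ be a positive integral Laurent polynomial with $0\in\supp g$ and $0\in\relint\Newt g$. Let $V$ be the linear span of $\Newt g$. We assume that all wall exponents of $\mathfrak E_y$ lie in $V$.

\subsection{The supports of powers form a lattice}

The following is a form of the minimax theorem for skew-symmetric games.

\begin{lemma}\label{game}
Let $C$ be a closed convex cone in a symplectic vector space, and let $C^\sharp=\{s\mid\omega(s,C)\le0\}$. If $C\cap C^\sharp=\{0\}$, then $C$ is a linear subspace.
\end{lemma}

\begin{proof}
If the convex cone $C^\sharp-C$ is not the whole space, then $\omega(s,\cdot)\ge0$ on it for some $s\ne0$. Then $s\in C^\sharp$, and $s\in C$ by the bipolar theorem, a contradiction. So each $c\in C$ equals $c''-c'$ with $c''\in C^\sharp$ and $c'\in C$. Then $c+c'\in C\cap C^\sharp$, and $-c=c'\in C$.
\end{proof}

\begin{proposition}\label{lattice}
The set $L=\bigcup_N\supp g^N$ is a subgroup of finite index in $V\cap M$. For $e\in V\cap M$, the function $\vartheta_e$ is a Laurent polynomial with exponents in $e+L$.
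\end{proposition}

\begin{proof}
If $l,l'\in L$, then $\supp(\vartheta_l\vartheta_{l'})\subset L$. In particular $L$ is a semigroup. Let $V_0$ be the kernel of $\omega|_V$. Translations by $V_0$ preserve all $k$-regions.

\emph{Step 1: $L$ is a group.} A point $e\in V_0\cap M$ lies in the closure of every region, so $c(g^N;e)=[z^e]g^N$. As $0\in\relint\Newt g$, some positive multiple of $e$ lies in $L$. Hence the cone generated by $L$ contains $V_0$.

Let $C$ be the closure of the image of this cone in $V/V_0$. Let $s\in V$ represent a point of $C\cap C^\sharp$. By Lemma \ref{top}(b), there are an exponent $e$ of $g$ maximizing $\omega(s,\cdot)$ and an open neighborhood $U$ of $s$ such that $z^e$ occurs in $g|_{s'}$ for all $s'\in U+V_0$. Choose a rational $\varepsilon>0$ with $s+\varepsilon e\in U$. Choose $l_j\in L$ and positive integers $K_j$ with $\varepsilon K_j\in\Z$ and $l_j/K_j\to s$ modulo $V_0$. For large $j$, Lemma \ref{basic}(b) gives
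\[
c(g^{\varepsilon K_j}\vartheta_{l_j};\,l_j+\varepsilon K_je)>0 .
\]
Thus $l_j+\varepsilon K_je\in L$, and $s+\varepsilon e$ represents a point of $C$. Since $s$ represents a point of $C^\sharp$, we get $\omega(s,e)\le0$. So $\omega(s,\cdot)\le0$ on $\Newt g$, which forces $s\in V_0$.

By Lemma \ref{game}, $C$ is a subspace. Hence the cone generated by $L$ is a subspace, and $L$ is a group.

\emph{Step 2: every wall exponent $b$ satisfies $b\in L$ or $\omega(L,b)=0$.} Call such elements of $M^+$ good. Wall crossings are exponentials in a Lie algebra with basis $X_b$, $b\in M^+$, and bracket $[X_b,X_{b'}]=\pm\omega(b,b')X_{b+b'}$. The $X_b$ with $b$ good span a subalgebra.

Suppose that $b$ is a wall exponent which is not good, of least order $k$. Modulo orders greater than $k$, the element $X_b$ is central, and the good walls contribute nothing to its coefficient. Apply consistency to a loop meeting $b^\perp$ in exactly two general points. It shows that the total weight of the walls with exponent $b$ is the same at these points. So these walls cover the general points of $b^\perp$.

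Choose $l\in L$ with $\omega(l,b)>0$. For each generic $Q$ with $\omega(Q,b)<0$, there is a broken line for $l$ which bends once, on $b^\perp$, and ends at $Q$ with exponent $l+b$. The point $b-l$ lies on this side of $b^\perp$. Hence $c(\vartheta_l\vartheta_{-2l};b-l)>0$. So $b\in L$, a contradiction.

\emph{Step 3.} By Step 2, a broken line for $l\in L$ bends only by elements of $L$. Thus the exponents of $g$ lie in $L$, and $L$ spans $V$. Step 2 now shows that $\vartheta_e$ has exponents in $e+L$ for every $e\in V\cap M$. Some positive multiple $Ne$ lies in $L$, and $\vartheta_{Ne}$ is a Laurent polynomial. By Lemma \ref{deform}, so is $\vartheta_e$.
\end{proof}

\subsection{Formal expansions and positive points}

Let $R$ be the real span of the $\vartheta_l$, $l\in L$. It is a subring of $\R[L]$. As in Section \ref{s12}, the $\vartheta_e$ define convex functions $a(v,\cdot)$ and $\ell(x,\cdot)$ on $V$. They also define a compact convex set $\Pi=\{q\in V\mid a(v,q)\le h_g(v)\text{ for all }v\}$ and a function $J=J_g$. The origin is an interior point of $\Pi$ in $V$. The function $J$ is finite and continuous on $\relint\Pi$.

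\begin{lemma}\label{birational}
The rings $R$ and $\R[L]$ have the same field of fractions.
\end{lemma}

\begin{proof}
Let $R_N$ be the span of the $\vartheta_l$ with $l\in L\cap N\Pi$. Its dimension is asymptotic to $\operatorname{vol}(\Pi)N^{\dim V}$. Suppose that $z^{l}$ is not in the field of fractions of $R$ for some $l\in L$. Choose $u\in M$ with $u,u+l\in C^+$. Then $z^uR_N+z^{u+l}R_N$ has dimension $2\dim R_N$. By Lemma \ref{basic}, it lies in the span of the $\vartheta_e$ such that
\begin{equation}\label{count}
e\in u+L,\qquad\Newt\vartheta_e\subset u+(N+c)\Newt g,
\end{equation}
where $c$ is a constant.

Suppose that $e_N$ satisfies \eqref{count} and $e_N/N\to q$ along a subsequence. Choose a small $\eta\in V$ with $q+\eta$ rational, and $l_N\in L$ with $l_N/N\to\eta$. We have $\vartheta_{e_N+l_N}\le\vartheta_{e_N}\vartheta_{l_N}$. Lemma \ref{deform}, applied to an integral multiple of $q+\eta$, gives $a(v,q+\eta)\le h_g(v)+a(v,\eta)$. Letting $\eta\to0$, we get $q\in\Pi$. So the number of $e$ satisfying \eqref{count} is at most $(1+o(1))\dim R_N$, a contradiction.
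\end{proof}

\begin{proposition}\label{continuation}
Let $q\in V$ and $t\in\operatorname{Hom}(M,\R_{>0})$. If the series $g|_q$ converges at $t$, then there is a positive point $x$ with $F|_q(t)=F(x)$ for all $F\in R$.
\end{proposition}

\begin{proof}
We first treat $t$ for which all $t^{b_i}$ are small. Let $F$ be positive for the diagram $\mathfrak E$, and let $\mathbf 1$ be the trivial character. By Lemma \ref{basic}(a), the constant term is the same in all expansions. So for every generic $Q$,
\[
[z^e]F|_Q\le c(F\theta_{-e};0)\le F(\mathbf 1)\,\theta_{-e}(\mathbf 1)\le F(\mathbf 1)\,C^{\|e\|},
\]
where the theta functions are those of $\mathfrak E$, and $C$ comes from subadditivity. For $u\in\overline{C^+}\cap M$, the series $\vartheta_u|_q$ is part of an expansion of $\theta_u$. Since $\overline{C^+}\cap M$ is a finitely generated monoid, all these series converge on a common nonempty open set $T$ of points $t$. For $t\in T$, the proof of Lemma \ref{points} gives the required point $x(t)$.

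Now let $g|_q$ converge at $t_1$. By Lemma \ref{birational}, for a basis $l_i$ of $L$ we can write $z^{l_i}=A_i/B_i$ with $A_i,B_i\in R$. Choose $t_0\in T$ at which no $B_i|_q$ vanishes, and put $t_s=t_0^{1-s}t_1^s$. Each $\vartheta_l$, $l\in L$, occurs in a power of $g$. Hence for $F\in R$, the function $F|_q(t_s)$ is analytic for $s\in[0,1)$ and continuous on $[0,1]$.

Define $x_s^{l_i}=A_i|_q(t_s)/B_i|_q(t_s)$. These are meromorphic functions of $s$, and near $s=0$ they are the coordinates of $x(t_s)$. Thus $F(x_s)=F|_q(t_s)$ as meromorphic functions. As long as the $x_s^{l_i}$ are finite and positive, we have
\[
g(x_s)=g|_q(t_s)\le g|_q(t_0)+g|_q(t_1).
\]
Since $0\in\relint\Newt g$, this confines $x_s$ to a compact subset of $\operatorname{Hom}(L,\R_{>0})$. So the $x_s^{l_i}$ cannot have a first zero or pole on $[0,1)$. Take a limit point of $x_s$ as $s\to1$, and extend it to a positive point $x$.
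\end{proof}

\subsection{Growth of the coefficients}

\begin{proposition}\label{cramer}
If $q_N\in L$, $N\to\infty$ and $q_N/N\to q\in\relint\Pi$, then
\[
\liminf\frac1N\log c(g^N;q_N)\ge J(q).
\]
\end{proposition}

\begin{proof}
We verify the hypothesis of Lemma \ref{glue}. Let $q\in\relint\Pi$ be rational and $\lambda<J(q)$. Write $g|_q=\sum g_ez^e$. Suppose that it converges at $t$, and let $x$ be given by Proposition \ref{continuation}. For $l\in L$ we have $t^l\le\vartheta_l|_q(t)=\vartheta_l(x)$. Hence $\log t^{q'}\le\ell(x,q')$ for all $q'\in V$. Therefore
\begin{equation}\label{legendre}
\log g|_q(t)-\log t^{q'}\ge J(q')>-\infty,\qquad q'\in\relint\Pi .
\end{equation}
This is trivially true where the series diverges. It follows that $q$ is an interior point, in $V$, of the convex hull of the exponents of $g|_q$. Otherwise we could separate some $q'$ near $q$ from these exponents, and moving $t$ in the separating direction would violate \eqref{legendre}.

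Let $g^{(j)}$ be an increasing sequence of finite partial sums of $g|_q$ exhausting it, with $q\in\relint\Newt g^{(1)}$. The sets $\{\log g^{(j)}(t)-\log t^q\le\lambda\}$ in $\operatorname{Hom}(L,\R_{>0})$ are compact and decreasing. By \eqref{legendre} their intersection is empty. So for some $j$, the minimum of $\log g^{(j)}(t)-\log t^q$ exceeds $\lambda$.

At the minimizing $t$, the probability vector $\pi_e=g_et^e/g^{(j)}(t)$ has mean $q$, and the minimum equals $\sum\pi_e\log(g_e/\pi_e)$. Approximate $\pi$ by a rational probability vector with mean $q$. By Stirling's formula, $[z^{Nq}](g^{(j)})^N\ge e^{N\lambda}$ for a suitable $N$. Finally, $c(g^N;Nq)=[z^{Nq}](g|_q)^N$ by Lemma \ref{basic}(a).
\end{proof}

\begin{corollary}\label{compare}
Let $\nu$ be the index of $L$ in $V\cap M$. Let $G$ be a positive Laurent polynomial with $\Newt G\subset\relint\Newt g$ and $G(x)<g(x)$ at all positive points. Put $E=(g+G)^\nu$. Then $EG^N\le Eg^N$ for all large $N$.
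\end{corollary}

\begin{proof}
The ratio $G/g$ tends to $0$ at infinity in $\operatorname{Hom}(V\cap M,\R_{>0})$. So $G(x)\le e^{-\varepsilon}g(x)$ for some $\varepsilon>0$. Let $p\in\supp(EG^N)$. For large $N$, $p/N$ lies in $\rho\Pi$ for a fixed $\rho<1$. As in \eqref{upper},
\[
c(EG^N;p)\le2^\nu\exp\Big((N+\nu)J\big(\tfrac p{N+\nu}\big)-\varepsilon N\Big)
=e^{NJ(p/N)-\varepsilon N+o(N)} .
\]
By Proposition \ref{lattice}, $p$ is congruent modulo $L$ to a sum of elements of $\supp G$. Since $(V\cap M)/L$ has order $\nu$, it is congruent to such a sum $p'$ with at most $\nu$ terms. Then $p'\in\supp E$, because $0\in\supp g$. Proposition \ref{cramer} gives
\[
c(Eg^N;p)\ge c(E;p')\,c(g^N;p-p')\ge e^{NJ(p/N)-o(N)} .
\]
Both error terms are uniform in $p$, since $\rho\Pi$ is compact.
\end{proof}

\section{Supports and structure constants}\label{s4}

We return to a diagram $\D$ satisfying (A1) and (A2). Let $f$ be positive and integral, and put $P=P(f)$.

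\subsection{The lower bound}

The proof below compares two functions after multiplying both by a fixed factor $H$, iterates the comparison, and then removes $H$. This use of a ``catalyst'' is familiar from the theory of preordered semirings \cite{F}.

\begin{proposition}\label{lower}
Let $q\in\relint P$ be rational and $\lambda<J_f(q)$. There are points $p/N$ arbitrarily close to $q$ with $c(f^N;p)\ge e^{N\lambda}$.
\end{proposition}

\begin{proof}
We may replace $(f,q,\lambda)$ by $(f^k,kq,k\lambda)$, and will do so several times, rescaling the point $r$ below accordingly. In particular we assume $q\in M$.

\emph{Step 1: a minimal point.} Take a linear form which is positive on $M^+$, and a vertex $r$ of $P(\theta_q)$ at which it is maximal. After rescaling, $r\in M$. Since $P(\theta_r)$ lies in both $P(\theta_q)$ and $r+\R_{\ge0}\operatorname{conv}(M^+)$, the point $r$ is minimal.

Say that $v$ is \emph{tight} at $p\in P$ if $a(v,p)=h_f(v)$. A convex function attaining its maximum at a relative interior point is constant. Moreover $a(v,r)\le a(v,q)\le h_f(v)$. Hence
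\begin{equation}\label{tight}
v\text{ is tight at }r\iff v\text{ is tight at }q\iff v\text{ is tight at every point of }P.
\end{equation}

\emph{Step 2: a face.} By Proposition \ref{localize}, all expansions at $r$ of positive functions are Laurent polynomials. Let $\Delta=\Newt f|_r$. By Lemma \ref{points}, $\Newt\theta_p|_r\subset N\Delta$ for $p\in NP\cap M$. In particular $r\in\Delta$. So $c(f^k;kr)=[z^{kr}](f|_r)^k>0$ for some $k$. After rescaling, $\theta_r\le f$.

Let $\Phi$ be the face of $\Delta$ containing $r$ in its relative interior, and let $V$ be the span of $\Phi-r$. Choose $y\in M_\R$ such that $\omega(y,\cdot)$ attains its maximum on $\Delta$ exactly along $\Phi$. Choose it so general that $\omega(y,b)=0$, $b\in M$, implies $b\in V$. Put $\mathfrak E=\D_r$. All wall exponents of $\mathfrak E_y$ lie in $V$. For the rest of the proof, $\overline F$ denotes the top part of $F|_r$ with respect to $y$.

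Lemma \ref{points} and \eqref{tight} have two consequences.
\begin{enumerate}
\item[(i)] For $p\in NP\cap M$, the exponents of $\overline{\theta_p}$ lie in $N\Phi$. The same is true for the top part of each $\theta^r_e$ occurring in $\theta_p|_r$. Indeed, by Proposition \ref{localize}, $z^{Kr}\theta^r_e=\theta_{Kr+e}|_r$ and $Kr+e\in(K+N)P$ for large $K$.
\item[(ii)] $\Newt\overline{\theta_q}\subset\relint\Phi$. Otherwise $\Newt\theta_q|_r$ meets a proper face of $\Phi$. A linear form exposing that face gives some $v$ which is tight at $q$ but not at $r$.
\end{enumerate}

\emph{Step 3: comparison on the face.} Let $t\in\operatorname{Hom}(M,\R_{>0})$ and $\alpha=\omega(y,r)$. Let $x_s$ be the positive point assigned by Lemma \ref{points} to $t\cdot e^{s\omega(y,\cdot)}$. By (i), $e^{sk\alpha}\,\overline{\theta_{kq}}(t)\le\theta_{kq}(x_s)$. The numbers $\frac1k\log\overline{\theta_{kq}}(t)$ are non-increasing along $k=2^j$, and their limit is at most
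\[
\ell(x_s,q)-s\alpha\le\log f(x_s)-s\alpha-J_f(q).
\]
As $s\to\infty$, the right hand side tends to $\log\overline f(t)-J_f(q)$. The sets
\[
\Big\{t~\Big|~\log\overline f(t)-\tfrac1k\log\overline{\theta_{kq}}(t)\le\lambda\Big\},\qquad k=2^j,
\]
depend only on the restriction of $t$ to $V\cap M$, and by (ii) they are compact in $\operatorname{Hom}(V\cap M,\R_{>0})$. They decrease and have empty intersection, so one of them is empty. After rescaling, $e^\lambda\,\overline{\theta_q}(t)<\overline f(t)$ for all $t$.

Section \ref{s3} now applies to $g=z^{-r}\overline f$ and $G=e^\lambda z^{-r}\overline{\theta_q}$. Let $L$ and $\nu$ be as there. Fix a multiple $N$ of $\nu$ for which Corollary \ref{compare} holds, and put
\[
X=(f+e^\lambda\theta_q)^\nu\,(f^N-e^{N\lambda}\theta_q^N).
\]
The expansion $X|_r$ is a finite combination of functions $\theta^r_e$ to which (i) applies. The same combination of their top parts equals $z^{(N+\nu)r}E(g^N-G^N)$. It is therefore a non-negative combination of theta functions of $\mathfrak E_y$. By Proposition \ref{disjoint}, applied to $\mathfrak E$, these top parts have no local theta function in common. Hence all $c^r(X;e)$ are non-negative. By Proposition \ref{localize}(b), $\theta_r^KX\ge0$ for large $K$.

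Let $K$ be large, and set $H=\theta_r^{K-\nu}(f+e^\lambda\theta_q)^\nu$. We have shown that $e^{N\lambda}H\theta_q^N\le Hf^N$. By induction, $e^{jN\lambda}H\theta_q^{jN}\le Hf^{jN}$ for all $j\geq1$. Since $\theta_{Kr}\le H$, we obtain
\begin{equation}\label{withH}
c(Hf^{jN};p_j)\ge e^{jN\lambda},\qquad p_j=Kr+jNq .
\end{equation}

\emph{Step 4: removing $H$.} By Proposition \ref{localize}, $H=\sum_{e\in B}c_e\theta_{Kr+e}$, where the finite set $B$ and the $c_e>0$ do not depend on $K$, and $\theta_{Kr+e}|_r=z^{Kr}\theta^r_e$. By (i), the top parts of these $\theta^r_e$ have exponents in $V$. Write $H=H_0+H_1$, where $H_0$ collects the terms for which this top part has an exponent in $L$.

Consider a term of $H_0$. By Proposition \ref{lattice}, the top part of $\theta^r_e$ contains some $\vartheta_l$ with $l\in L$, and $\vartheta_l$ occurs in some $g^i$. By Proposition \ref{disjoint}, $\theta^r_e$ itself occurs in $z^{-ir}f^i|_r$. So for large $K$, the function $\theta_{Kr+e}$ occurs in $\theta_r^{K-i}f^i\le f^K$. Fix $K$ large enough for Step 3 and for all $e\in B$. Then $H_0\le Cf^K$ for some constant $C$.

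The exponents of $g$ lie in $L$. Hence $(H_1f^{jN})|_r$ has no exponent in $(K+jN)r+L$. On the other hand, $\theta_{p_j}|_r$ contains $z^{(K+jN)r}\theta^r_{jN(q-r)}$. By (i), $\theta^r_{q-r}$ has an exponent $e'\in V$. By Lemma \ref{deform}, $\theta^r_{jN(q-r)}$ has the exponent $jNe'$, which lies in $L$ because $\nu$ divides $N$. Therefore $\theta_{p_j}$ does not occur in $H_1f^{jN}$. Now \eqref{withH} gives
\[
c(f^{K+jN};p_j)\ge C^{-1}e^{jN\lambda},\qquad\frac{p_j}{K+jN}\to q .
\]
Applying this with a slightly larger $\lambda<J_f(q)$ removes the constants.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{powers}]
The group generated by the pairs $(N,p)$ with $p\in\supp f^N$ consists of the $(N,p)$ with $p\in Np_0+\Lambda_f$. By Proposition \ref{lower}, Lemma \ref{glue} applies with $J=J_f$. It gives the nonvanishing and the lower bound, and \eqref{upper} gives the upper bound. Proposition \ref{lower} also shows that the points $p/N$ are dense in $P$. So $\Lambda_f$ spans the linear space parallel to $P$, and the Hausdorff convergence follows from the nonvanishing.
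\end{proof}

\begin{proof}[Proof of Corollary \ref{order}]
There is $\varepsilon>0$ with $J_g\le J_f-\varepsilon$. If $c(g^N;q)\neq0$, then $q/N$ lies in the compact subset $P(g)$ of $\relint P(f)$. The convergence in Theorem \ref{powers} is uniform on this subset, because it holds along every convergent sequence. It remains to apply \eqref{upper} to $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replace $M$ by $M\oplus\Z^m\oplus\Z^m$, with the standard symplectic form on the new summands, and take the preimages of the walls. Let $t_1,\dots,t_m$ be the variables of the first new summand. The new theta functions are the old ones multiplied by monomials in the new variables, so (A1) and (A2) still hold. Put $f=\sum_it_i\theta_{l_i}$.

By homogeneity we may assume $\sum\delta_i=1$ and $\sum_id_{N,i}=N$, passing to subsequences if necessary. The polytope $P(f)$ consists of the points $(q',\delta',0)$ with $\delta'$ in the standard simplex and $q'\in P(\delta')$. So $(q,\delta,0)\in\relint P(f)$. Since $\sum d_il_i$ is in the support of \eqref{prod},
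\[
\Lambda_f=\Lambda\oplus\Big\{\Big(\sum_ie_il_i,\,e,\,0\Big)~\Big|~e\in\Z^m,\ \sum_ie_i=0\Big\}.
\]
Thus the congruences in the two theorems agree, and $\Lambda$ spans the linear space parallel to $P(\delta)$. Furthermore,
\[
c\big(f^N;(q_N,d_N,0)\big)=\frac{N!}{\prod_id_{N,i}!}\;c(d_N;q_N).
\]
Minimizing over the $t_i$, we find
\[
J_f(q,\delta,0)=-\sum_i\delta_i\log\delta_i+\inf_x\Big(\sum_i\delta_i\log\theta_{l_i}(x)-\ell(x,q)\Big).
\]
The first term is the growth rate of the multinomial coefficient. So Theorem \ref{powers} gives the nonvanishing and \eqref{rate}. The right hand side of \eqref{rate} is an infimum of concave functions of $(\delta,q)$. The theta functions and the positive points do not depend on the seed, so this holds in every seed.
\end{proof}

\subsection{Further discussion and conjecture}

The relative interior is used in \eqref{tight}: it guarantees that $q$ and the minimal point $r$ see the same faces of the Newton polytope. For a boundary point this can fail. One would then have to repeat the localization in a local diagram which need not satisfy (A1) or (A2). We have not been able to do this, but we expect the conclusion to hold.

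\begin{conjecture}\label{conj}
For every positive integral $f$ and every rational $q\in P(f)$, including boundary points, $\theta_{Nq}$ occurs in $f^N$ for some $N\geq1$.
\end{conjecture}

Since $P(f)$ is a rational polytope, the conjecture and Khovanskii's theorem on finitely generated semigroups (see \cite{KK}) would imply that $\supp f^N$ contains all points of $NP(f)\cap(Np_0+\Lambda_f)$ outside a boundary layer of bounded width. Theorem \ref{powers} gives width $o(N)$.

\begin{thebibliography}{CMMM}
\bibitem[CHS]{CHS} Z. Chen, G. Huang, Z. Sun, \emph{Log-concavity of cluster algebras of type $A_n$}, arXiv:2408.03792.
\bibitem[CMMM]{CMMM} M.-W. Cheung, T. Magee, T. Mandel, G. Muller, \emph{Valuative independence and cluster theta reciprocity}, arXiv:2505.09585.
\bibitem[CMN]{CMN} M.-W. Cheung, T. Magee, A. N\'ajera Ch\'avez, \emph{Compactifications of cluster varieties and convexity}, Int. Math. Res. Not. (2022).
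\bibitem[D]{D} N. G. Duffield, \emph{A large deviation principle for the reduction of product representations}, Proc. Amer. Math. Soc. 109 (1990).
\bibitem[FG]{FG} V. Fock, A. Goncharov, \emph{Cluster ensembles, quantization and the dilogarithm}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
\bibitem[FW]{FW} C. Franks, M. Walter, \emph{Minimal length in an orbit closure as a semiclassical limit}, arXiv:2004.14872.
\bibitem[FM]{FM} J. B. Fr\'ias-Medina, T. Magee, \emph{Fundamentals of broken line convex geometry}, arXiv:2407.02427.
\bibitem[F]{F} T. Fritz, \emph{Abstract Vergleichsstellens\"atze for preordered semifields and semirings I}, SIAM J. Appl. Algebra Geom. 7 (2023).
\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel, M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).
\bibitem[H]{H} A. J. Hoffman, \emph{On approximate solutions of systems of linear inequalities}, J. Res. Nat. Bur. Standards 49 (1952).
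\bibitem[KK]{KK} K. Kaveh, A. Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. 176 (2012).
\bibitem[O]{O} A. Okounkov, \emph{Why would multiplicities be log-concave?}, in: The orbit method in geometry and physics, Progr. Math. 213 (2003).
\bibitem[Q]{Q} F. Qin, \emph{Bases for upper cluster algebras and tropical points}, arXiv:1902.09507.
\bibitem[S]{S} L. Shen, \emph{Stasheff polytopes and the coordinate ring of the cluster $\mathcal X$-variety of type $A_n$}, arXiv:1104.3528.
\bibitem[SZ]{SZ} P. Sherman, A. Zelevinsky, \emph{Positivity and canonical bases in rank 2 cluster algebras of finite and affine types}, Mosc. Math. J. 4 (2004).
\bibitem[TZ]{TZ} T. Tate, S. Zelditch, \emph{Lattice path combinatorics and asymptotics of multiplicities of weights in tensor powers}, arXiv:math/0305251.
\end{thebibliography}

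\end{document}
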